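\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\title{Widths of fractional Sobolev classes and the Weyl formula on H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper determines how rough the boundary of a H\"older domain must be to change the decay of the widths of the fractional Sobolev class $W^s_p$, $0<s<1$, in $L_p$. Beyond that point, the slowest possible decay is found up to a logarithmic factor. For $p=2$ we obtain the critical H\"older exponent in the Weyl formula for the regional fractional Laplacian with natural (Neumann) boundary conditions. For example, for $s=\frac12$ in the plane, the formula holds on all $C^{0,\alpha}$ domains if $\alpha>\frac{\sqrt5-1}{2}$ and fails on some of them if $\alpha<\frac{\sqrt5-1}{2}$. The corresponding result for the Neumann Laplacian in $\R^d$ is due to Netrusov and Safarov \cite{NS}; there the critical exponent is $\frac{d-1}{d}$.

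Let $d\ge2$, $m=d-1$, $0<s<1$, $1\le p<\infty$, and let $\Omega\subset\R^d$ be a bounded domain. Put
$$
\E(u;\Omega)=\int_\Omega\int_\Omega\frac{|u(x)-u(x')|^p}{|x-x'|^{d+sp}}\,dx'\,dx,\qquad
\|u\|_W^p=\|u\|_{L_p(\Omega)}^p+\E(u;\Omega).
$$
The fractional Sobolev class is the set $W^s_p(\Omega)=\{u:\|u\|_W\le1\}$. Points of $\R^d$ are written as $x=(y,z)$, $y\in\R^m$, $z\in\R$. Distances in $\R^m$ are taken in the maximum norm. For a set $E$, we write $|E|$ for its measure, $E^\delta$ for its $\delta$-neighborhood, and $u_E$ for the mean value of $u$ over $E$. Constants in the relations $\lesssim$, $\gtrsim$, $\asymp$ depend only on the domain and on the parameters $d,s,p,q,\alpha$.

\begin{Def}
Let $0<\alpha<1$. We write $\Omega\in C^{0,\alpha}$ if every point of $\partial\Omega$ has a neighborhood in which, in suitable Cartesian coordinates, $\Omega$ coincides with $\{z<F(y)\}$, where $F:\R^m\to\R$ is H\"older continuous with exponent $\alpha$.
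\end{Def}

For integer smoothness, embedding theorems on such domains are treated in \cite{MP}. For the fractional spaces on Lipschitz domains, see \cite{DPV}. Zhou \cite{Zhou} showed that the embedding with the classical exponent is equivalent to the measure density condition, which fails at an outward peak. Fractional Poincar\'e and Sobolev inequalities on domains with peaks were obtained by Hurri-Syrj\"anen and V\"ah\"akangas \cite{HV}, Guo \cite{Guo}, and Drelichman and Dur\'an \cite{DD}. These papers concentrate on the variant of $\E$ in which $|x-x'|$ is less than the distance from $x$ to the boundary. The full energy $\E$ also couples different peaks across the complement of $\Omega$, and this coupling governs our main results.

Set $\sigma=1/\alpha$ and
\begin{equation}\label{par}
\begin{gathered}
\kappa=\min\Big\{1-s,\frac mp\Big\},\qquad s_*=s-(\sigma-1)\kappa,\qquad \nu=1+\sigma m,\\
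\beta=\frac{m}{m+sp},\qquad \gamma=\frac{\kappa}{s+\kappa}=\min\{1-s,\beta\}.
\end{gathered}
\end{equation}
Then $s_*=s\frac{1-\sigma\gamma}{1-\gamma}$, so $s_*>0$ if and only if $\alpha>\gamma$. Our first theorem fixes the range of parameters; its proof follows familiar lines.

\begin{Trm}\label{emb}
Let $p\le q<\infty$.
\begin{enumerate}
\item For $q>p$, the class $W^s_p(\Omega)$ is bounded in $L_q(\Omega)$ for all $\Omega\in C^{0,\alpha}$ if and only if $s_*\ge\nu\big(\frac1p-\frac1q\big)$.
\item If $s_*>\nu\big(\frac1p-\frac1q\big)$, the class is precompact in $L_q(\Omega)$ for all $\Omega\in C^{0,\alpha}$. If $s_*<\nu\big(\frac1p-\frac1q\big)$, this fails for some $\Omega\in C^{0,\alpha}$.
\end{enumerate}
\end{Trm}

For a subset $M$ of a normed space $X$, the Kolmogorov, Gelfand and linear widths are
$$
d_n(M,X)=\inf_{\dim L\le n}\,\sup_{u\in M}\dist(u,L),\qquad
d^n(M,X)=\inf_{\operatorname{codim}L\le n}\,\sup_{u\in M\cap L}\|u\|,
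$$
$$
\lambda_n(M,X)=\inf_{\operatorname{rk}P\le n}\,\sup_{u\in M}\|u-Pu\|.
$$
Here $L$ is a closed subspace and $P$ is a bounded linear operator. We let $\vartheta_n(\Omega)$ stand for any of these widths of $W^s_p(\Omega)$ in $L_p(\Omega)$.

For a cube, $\vartheta_n\asymp n^{-s/d}$; see Birman and Solomyak \cite{BS}, where approximation on adaptive dyadic partitions was developed. For integer smoothness, Besov \cite{Besov} proved that a single power-type peak does not change the order of Kolmogorov widths in the subcritical range. The proof of Netrusov and Safarov \cite{NS} decouples the peaks of a H\"older domain by Neumann bracketing. For $\E$, such a decoupling discards the interaction of neighboring peaks and does not give the sharp result. To our knowledge, the sharp exponents for $\E$ have not been determined before.

Let $\gamma<\alpha<1$. For $\xi\ge0$ define
$$
\Psi(\xi)=sp\sum_{j=1}^\infty(\alpha^j\xi-1)_+,\qquad
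\Lambda(\xi)=1-\alpha-\frac{\alpha-\gamma}{\beta}(\xi-1),
$$
$$
\Phi(\xi)=m\xi-\Psi(\xi)+\Lambda(\xi).
$$
The function $\Phi$ is concave, piecewise linear and Lipschitz. Let $\xi_*=1+\frac{\beta(1-\alpha)}{\alpha-\gamma}$ be the zero of $\Lambda$, and put
\begin{equation}\label{D}
D=\max_{1\le\xi\le\xi_*}\Phi(\xi).
\end{equation}
These functions have the following meaning. At accuracy $r^s$, at most about $r^{-m\xi+\Psi(\xi)}$ peaks with spacing $r^\xi$ can oscillate independently, and each of them carries about $r^{-\Lambda(\xi)}$ oscillations.

\begin{Trm}\label{wid}
Let $\gamma<\alpha<1$ and $n\ge2$.
\begin{enumerate}
\item If $D<d$, then $\vartheta_n(\Omega)\asymp n^{-s/d}$ for every $\Omega\in C^{0,\alpha}$.
\item If $D\ge d$, then $\vartheta_n(\Omega)\lesssim n^{-s/D}(\log n)^{s/D}$ for every $\Omega\in C^{0,\alpha}$. Moreover, there is a domain $\Omega\in C^{0,\alpha}$ such that for all $n$
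$$
\vartheta_n(\Omega)\gtrsim n^{-s/D}(\log n)^{-\frac1p-\frac{2ms}{D}}.
$$
\end{enumerate}
\end{Trm}

Now let $p=2$, and define $c_{d,s}$ by $c_{d,s}\E(u;\R^d)=\|(-\Delta)^{s/2}u\|^2_{L_2(\R^d)}$. The closed form $c_{d,s}\E(\cdot\,;\Omega)$ with domain $\{u:\|u\|_W<\infty\}$ defines the regional fractional Laplacian with natural boundary conditions. It is the form of the reflected stable process \cite{BBC}. By Theorem \ref{emb}, the spectrum is discrete if $\alpha>\gamma$. Let $N(\mu)$ be the number of eigenvalues not exceeding $\mu$, and let $\omega_d$ be the volume of the unit ball. The Weyl formula reads
\begin{equation}\label{weyl}
N(\mu)\sim(2\pi)^{-d}\omega_d|\Omega|\,\mu^{\frac{d}{2s}},\qquad\mu\to\infty.
\end{equation}

\begin{Trm}\label{wl}
Let $p=2$. The equation $D=d$ has exactly one root $\alpha=\alpha_W(d,s)$ in $(\gamma,1)$.
\begin{enumerate}
\item If $\alpha>\alpha_W$, then \eqref{weyl} holds for every $\Omega\in C^{0,\alpha}$.
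\item If $\alpha<\alpha_W$, then there is $\Omega\in C^{0,\alpha}$ for which the spectrum is discrete and $N(\mu)\mu^{-\frac d{2s}}\to\infty$.
\item We have $\alpha_W\big(2,\frac12\big)=\frac{\sqrt5-1}{2}$. Also,
\begin{equation}\label{expl}
\alpha_W(d,s)=1-\frac{s(d-1+2s)}{d(d-1)+2s}
\end{equation}
whenever the right-hand side does not exceed $\frac{d-1}{d}$.
\end{enumerate}
\end{Trm}

As $s\to0$, we have $\alpha_W>\gamma\to1$. As $s\to1$, formula \eqref{expl} gives $\alpha_W\to\frac{(d-1)^2}{d^2-d+2}<\frac{d-1}{d}$. Thus for $s$ close to $1$ the Weyl formula holds on a strictly larger H\"older class than for the Laplacian; in the plane the limit is $\frac14$ rather than $\frac12$. We do not decide the endpoint $\alpha=\alpha_W$, nor the exact power of the logarithm in Theorem \ref{wid}.

\section{Preliminary results}

The first statement is the theorem on the widths of a ball (see \cite{Pinkus}, Chapter II).

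\begin{trma}\label{ball}
If $M$ contains the ball of radius $b$ centered at zero in a subspace of dimension greater than $n$, then $d_n(M,X)\ge b$ and $d^n(M,X)\ge b$. Also, $d_n\le\lambda_n$ and $d^n\le\lambda_n$.
\end{trma}

The second is due to Blumenthal and Getoor \cite{BG}.

\begin{trma}\label{bg}
Let $p=2$, and let $\Omega$ be a bounded open set with $|\partial\Omega|=0$. Let $N_0(\mu)$ be the eigenvalue counting function of the form $c_{d,s}\E(\cdot\,;\R^d)$ on the closure of $C_0^\infty(\Omega)$ in $H^s(\R^d)$. Then $N_0(\mu)\sim(2\pi)^{-d}\omega_d|\Omega|\mu^{\frac d{2s}}$.
\end{trma}

Given $u$, we put
$$
g(x)=\Big(\int_\Omega\frac{|u(x)-u(x')|^p}{|x-x'|^{d+sp}}\,dx'\Big)^{1/p},\qquad x\in\Omega,
$$
and $g=0$ outside $\Omega$. Thus $\|g\|_p^p=\E(u;\Omega)$. By Jensen's inequality,
\begin{equation}\label{jump}
|u(x)-u_E|^p\le\frac{\rho^{d+sp}}{|E|}\,g(x)^p\qquad\text{if }x\in\Omega,\quad E\subset\Omega\cap B(x,\rho).
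\end{equation}

\begin{Lem}\label{box}
Let $R=S\times I$, where $S\subset\R^m$ is a cube of side $w$ and $I$ is an interval of length $\ell\ge w$. Then
$$
\|u-u_R\|_{L_p(R)}\lesssim\ell^s(\ell/w)^\kappa\,\E(u;R)^{1/p}.
$$
In particular, if $\ell\lesssim w^\gamma r^{1-\gamma}$, then $\|u-u_R\|_{L_p(R)}\lesssim r^s\E(u;R)^{1/p}$.
\end{Lem}

\begin{proof}
Inequality \eqref{jump} with $\Omega=E=R$ gives the estimate with $m/p$ in place of $\kappa$. To get it with $1-s$, we may assume that $k=\lfloor\ell/w\rfloor\ge2$. Cut $R$ into $k$ congruent layers $R_1,\dots,R_k$. Put $R_i'=R_i\cup R_{i+1}$ and $e_i=\E(u;R_i')^{1/p}$, so that $\sum e_i^p\le2\E(u;R)$. By the first estimate, $\|u-u_{R_i'}\|_{L_p(R_i')}\lesssim w^se_i$. Hence
$$
|u_{R_i}-u_{R_1}|\lesssim w^{s-\frac dp}\sum_je_j\lesssim w^{s-\frac dp}k^{1-\frac1p}\E(u;R)^{1/p}.
$$
Therefore $\|u-u_R\|_{L_p(R)}\le2\|u-u_{R_1}\|_{L_p(R)}\lesssim kw^s\E(u;R)^{1/p}$, and $kw^s\le\ell^s(\ell/w)^{1-s}$. The last assertion follows from \eqref{par}.
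\end{proof}

\begin{Lem}\label{disj}
Let $u_1,\dots,u_N$ be nonzero functions for which the sets $\{u_i\ne0\}$ are pairwise disjoint. Suppose that $\E(u_i;\Omega)\le M\|u_i\|_p^p$ with $M\ge1$. Then $\vartheta_n(\Omega)\gtrsim M^{-1/p}$ for $n<N$. If $p=2$ and the spectrum is discrete, then $N(2c_{d,s}M)\ge N$.
\end{Lem}

\begin{proof}
For each pair $x,x'$, at most two of the differences $u_i(x)-u_i(x')$ are nonzero. Hence $\E(u;\Omega)\le2^{p-1}M\|u\|_p^p$ on the span of the $u_i$. Apply Theorem \ref{ball} and the variational principle.
\end{proof}

A \emph{dyadic number} is an integer power of $2$; sums over $\rho$ run over dyadic numbers. Let $\theta(x,\rho)=\rho^{-d}|\Omega\cap B(x,\rho)|$. To estimate the energy of test functions we use the inequalities
\begin{equation}\label{test}
\E(u;\Omega)\le2\int_{\{u\ne0\}}g^p,\qquad
g(x)^p\lesssim\sum_\rho\rho^{-sp}\theta(x,\rho)\sup_{x'\in\Omega\cap B(x,\rho)}|u(x)-u(x')|^p,
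\end{equation}
and, for $w\le\ell$,
\begin{equation}\label{sum}
\sum_{\rho\le\ell}\rho^{-sp}\min\Big\{1,\frac w\rho\Big\}^m\Big(\frac\rho\ell\Big)^p\lesssim\ell^{-sp}\Big(\frac w\ell\Big)^{p\kappa}\log\frac{2\ell}{w}.
\end{equation}
To check \eqref{sum}, note that the terms with $\rho\le w$ form a geometric series. Each term with $w\le\rho\le\ell$ is at most $\ell^{-p}w^{p\kappa}\rho^{p(1-s-\kappa)}\le\ell^{-sp}(w/\ell)^{p\kappa}$.

All our examples have the form
$$
\Omega_K=\big\{(y,z):\ y\in(-2,3)^m,\ \ -2<z<-\min\{1,\dist(y,K)\}^\alpha\big\},
$$
where $K\subset[0,1]^m$ is compact. The upper boundary is flat near the lateral faces, so $\Omega_K\in C^{0,\alpha}$. We write $\varphi(t)=(\min\{t,1-t\})_+$ for the tent function on $[0,1]$.

\section{The embedding theorem for fractional Sobolev classes on a H\"older domain}

A domain $\Omega\in C^{0,\alpha}$ can be split into finitely many measurable pieces $U$, each with its own Cartesian coordinates and its own function $F$, such that for some $\delta_0>0$
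\begin{equation}\label{chart}
\Omega\cap U^{\delta_0}=G\cap U^{\delta_0},\qquad G=\{z<F(y)\}.
\end{equation}
For interior pieces, $F$ is a large constant. A homothety with a small ratio decreases the H\"older constants. Hence in proving upper estimates we may assume that
\begin{equation}\label{hol}
|F(y)-F(y')|\le|y-y'|^\alpha.
\end{equation}
Fix a piece $U$. For $0<t\le t_0$, with $t_0$ small, put
$$
B_t=[0,t^\sigma]^m\times[-4t,-3t],\qquad M_tu(x)=u_{x+B_t},\quad x\in U.
$$
By \eqref{hol},
\begin{equation}\label{deep}
x+B_t\subset\{(y,z):z<F(y)-2t\}\qquad\text{for }x\in G.
\end{equation}

\begin{Lem}\label{aver}
Let $s_*>0$. Then
$$
\|u-M_tu\|_{L_p(U)}\lesssim t^{s_*}\|g\|_p,\qquad
\|M_tu-M_{t/2}u\|_{L_\infty(U)}\lesssim t^{s_*-\frac\nu p}\|g\|_p.
$$
\end{Lem}

\begin{proof}
Let $B_t'=[0,(t/2)^\sigma]^m\times[-4t,-3t/2]$. Then $B_{t/2}\subset B_t'$, and $x+B_t'\subset G$ for $x\in G$. The sets $B_t$, $B_t'$, $B_t\cap B_t'$ and $B_{t/2}$ all have measure $\asymp t^\nu$. Applying Lemma \ref{box} to $x+B_t$ and to $x+B_t'$, we get
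$$
|M_tu(x)-M_{t/2}u(x)|^p\lesssim t^{ps_*-\nu}\int_{x+(B_t\cup B_t')}g^p,\qquad x\in U.
$$
This gives the second estimate. Integration in $x$ gives $\|M_tu-M_{t/2}u\|_{L_p(U)}\lesssim t^{s_*}\|g\|_p$. Since $M_tu\to u$ in $L_p(U)$ as $t\to0$, the first estimate follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Let $q>p$, $\delta:=\nu\big(\frac1p-\frac1q\big)\le s_*$ and $\|u\|_W\le1$. We have $|M_{t_0}u|\lesssim1$. So for $t=2^{-j}t_0$, Lemma \ref{aver} yields
$$
\|u-M_tu\|_{L_p(U)}\lesssim t^\delta,\qquad\|M_tu\|_{L_\infty(U)}\le Ct^{-\nu/q}.
$$
By Chebyshev's inequality, $|\{x\in U:|u(x)|>2Ct^{-\nu/q}\}|\lesssim t^\nu$. Since $\Omega$ is bounded, it follows that for all $u$ and all $b>0$
$$
b^p\,|\{|u|\ge b\}|^{p/q}\lesssim\|u\|_W^p.
$$
We now use Maz'ya's truncation argument (for the fractional case see \cite{DIV}). The functions $u_k=\min\{(|u|-2^k)_+,2^k\}$, $k\in\mathbb Z$, satisfy $\sum_ku_k=|u|$ and $\sum_k|u_k(x)-u_k(x')|\le|u(x)-u(x')|$. Therefore
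$$
\|u\|_q^p\lesssim\sum_k2^{kp}|\{u_k\ge2^k\}|^{p/q}\lesssim\sum_k\|u_k\|_W^p\le\|u\|_W^p.
$$

Let $s_*>\nu\big(\frac1p-\frac1q\big)$. The operators $M_t:L_p(\Omega)\to L_p(U)$ are compact, so the class is precompact in $L_p$ by Lemma \ref{aver}. It is also bounded in $L_{q_1}$ for some $q_1>q$. Hence it is precompact in $L_q$.

For the negative assertions take $\Omega=\Omega_{\{0\}}$ and $u(y,z)=\varphi(-z/h-1)$ with $h$ small and dyadic. Then $|\{u\ne0\}|\asymp h^\nu$ and $\|u\|_q\asymp h^{\nu/q}$. Let $u(x)\ne0$. For $\rho\le h$ we have $\theta(x,\rho)\lesssim\min\{1,h^\sigma/\rho\}^m$. For $h\le\rho\le1$ we have $\rho^{-sp}\theta(x,\rho)\lesssim\rho^{(\sigma-1)m-sp}\le\rho^{-ps_*}$. By \eqref{test} and \eqref{sum},
$$
\|u\|_W^p\lesssim h^\nu\big(1+h^{-ps_*}\log(1/h)\big).
$$
If $q>p$ and $s_*<\nu\big(\frac1p-\frac1q\big)$, then $\|u\|_q/\|u\|_W\to\infty$ as $h\to0$. If $q=p$ and $s_*<0$, we obtain infinitely many disjointly supported functions with $\|u\|_W\lesssim\|u\|_p$, which excludes precompactness.
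\end{proof}

\section{Estimates of widths}

Throughout this section $\gamma<\alpha<1$. The upper estimates are derived from a localized statement, which is also needed for the Weyl formula.

\begin{Sta}\label{main}
Let $\Omega\in C^{0,\alpha}$. There are $C,r_0>0$ such that for every measurable $V\subset\Omega$ and every $0<r<r_0$ there is a bounded linear operator $P:L_p(\Omega)\to L_p(V)$ with
$$
\|u-Pu\|_{L_p(V)}\le Cr^s\E(u;\Omega)^{1/p},\qquad
\operatorname{rk}P\le C\Big(|V^{Cr}|\,r^{-d}+r^{-D}\log\frac1r\Big).
$$
\end{Sta}

\begin{proof}
We may assume that $r$ is dyadic and that $V$ lies in one piece $U$ satisfying \eqref{chart} and \eqref{hol}. The values of $u$ will be used only in $G\cap V^{Cr}$, which is contained in $\Omega$ for small $r$. Dyadic cubes are half-open.

\medskip
\textbf{Step 1. Removal of the tips.} Let $h=r^{s/s_*}$. Then
\begin{equation}\label{h}
h\le r,\qquad h^{1-\sigma\gamma}=r^{1-\gamma}.
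\end{equation}
Let $w_0$ be the dyadic number in $(h^\sigma/2,h^\sigma]$. On each dyadic cube $S\subset\R^m$ of side $w_0$ put $H=\inf_SF-h$. By \eqref{hol}, $F-2h\le H\le F-h$, and
\begin{equation}\label{osc}
\sup_SH-\inf_SH\le b^\alpha\qquad\text{for every dyadic cube $S$ of side $b$.}
\end{equation}
Let $G'=\{z<H(y)\}$ and $V'=G'\cap V^{4dr}$. By \eqref{deep}, $x+B_h\subset V'$ for $x\in V$. Hence $M_h$ is a contraction from $L_p(V')$ to $L_p(V)$. By Lemma \ref{aver}, $\|u-M_hu\|_{L_p(V)}\lesssim r^s\|g\|_p$. It therefore suffices to find an operator $P'$ of the required rank such that
\begin{equation}\label{goal}
\|u-P'u\|_{L_p(V')}\lesssim r^s\|g\|_p,
\end{equation}
and to put $P=M_hP'$.

\medskip
\textbf{Step 2. Dense cubes.} For dyadic $\rho\le r$ let
$$
w(\rho)=\rho(\rho/r)^{sp/m}=r(\rho/r)^{1/\beta}\le\rho.
$$
For a dyadic cube $Q=S\times[z,z+\rho)$ of side $\rho\le r$ put
$$
Y_Q=\{y\in S:H(y)>z-\rho\}.
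$$
We call $S$ the \emph{base} of $Q$, and we call $Q$ \emph{dense} if $|Y_Q|\ge w(\rho)^m$. A cube of side $w_0$ that meets $G'$ is dense, because $Y_Q=S$. Hence the maximal dense cubes that meet $G'$ form a disjoint covering $\mathcal Q$ of $G'$, with sides between $w_0$ and $r$.

To each $Q\in\mathcal Q$ we shall assign a set $E_Q\subset G$, and define $P'u=u_{E_Q}$ on $Q\cap V'$. For a dense cube, the set
\begin{equation}\label{std}
Y_Q\times[z-2\rho,z-\rho)
\end{equation}
lies in $G'$ and has measure at least $\rho\,w(\rho)^m=\rho^{d+sp}r^{-sp}$. If $E_Q$ is this set, then \eqref{jump} gives
\begin{equation}\label{one}
\int_{Q\cap V'}|u-u_{E_Q}|^p\lesssim r^{sp}\int_Qg^p.
\end{equation}
We make this choice for the cubes of side $r$. At most $|V^{Cr}|r^{-d}$ of them meet $V'$.

Now fix a dyadic $\rho<r$ that occurs as a side in $\mathcal Q$, and write $\rho=r^\xi$. Let $Q\in\mathcal Q$ have side $\rho$. Its parent $Q^+$ is not dense. The set $Y_{Q^+}$ contains the projection of $Q\cap G'$ to $\R^m$, and it contains a cube of side $w_0$. Therefore
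\begin{equation}\label{mass}
|Q\cap G'|\lesssim\rho\,w(\rho)^m,\qquad w(\rho)\gtrsim h^\sigma.
\end{equation}
By \eqref{h},
\begin{equation}\label{lam}
\big(w(\rho)^\alpha/h\big)^{1-\sigma\gamma}=w(\rho)^{\alpha-\gamma}r^{\gamma-1}=r^{-\Lambda(\xi)}.
\end{equation}
Thus $r^{-\Lambda(\xi)}\gtrsim1$, and so
\begin{equation}\label{range}
1<\xi\le\xi_*+O\big(1/\log(1/r)\big).
\end{equation}

\medskip
\textbf{Step 3. The number of bases.} Let $\mathcal Q_\rho$ be the family of cubes in $\mathcal Q$ of side $\rho$ that meet $V'$. We claim that
\begin{equation}\label{bases}
\text{the cubes of $\mathcal Q_\rho$ have $\lesssim r^{-m\xi+\Psi(\xi)}$ distinct bases.}
\end{equation}
Put $\rho_0=\rho$, and let $\rho_j$ be the smallest dyadic number that is at least $\rho_{j-1}^\alpha$. Then $\rho^{\alpha^j}\le\rho_j\le2^{1/(1-\alpha)}\rho^{\alpha^j}$. Let $J$ be the last index with $\rho_J\le r$; by \eqref{range}, $J\lesssim1$. For $0\le j\le J$, consider the dyadic cubes of side $\rho_j$ that contain a cube of $\mathcal Q_\rho$, and let $\Sigma_j$ be the union of their bases. For $j\ge1$ these cubes are not dense, by maximality.

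Let $1\le j\le J$, and let $S\subset\Sigma_j$ be a dyadic cube of side $\rho_j$. Among the cubes just described with base $S$, let $\widetilde Q=S\times[z,z+\rho_j)$ be the lowest. Every dyadic cube $S'\subset S\cap\Sigma_{j-1}$ of side $\rho_{j-1}$ contains a point $y$ with $H(y)>z$, since the corresponding cube of $\mathcal Q_\rho$ meets $G'$ at height at least $z$. By \eqref{osc}, $H>z-\rho_{j-1}^\alpha\ge z-\rho_j$ on $S'$. Hence $S'\subset Y_{\widetilde Q}$. Since $\widetilde Q$ is not dense,
$$
|S\cap\Sigma_{j-1}|\le|Y_{\widetilde Q}|<(\rho_j/r)^{sp}|S|.
$$
Summing over $S$, we get $|\Sigma_{j-1}|\le(\rho_j/r)^{sp}|\Sigma_j|$. Since $|\Sigma_J|\lesssim1$,
$$
|\Sigma_0|\lesssim\prod_{j=1}^J(\rho_j/r)^{sp}\asymp\prod_{j=1}^\infty\min\{1,\rho^{\alpha^j}/r\}^{sp}=r^{\Psi(\xi)}.
$$
Here the factors with $j>J$ are $\asymp1$, and only boundedly many of them differ from $1$. Division by $\rho^m$ gives \eqref{bases}.

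\medskip
\textbf{Step 4. Cubes with a common base.} Fix one of these bases $S$ and consider all cubes of $\mathcal Q$ with base $S$. Being dense and meeting $G'$ are preserved when a cube is moved down. Having no dense ancestor is preserved when it is moved up. So these cubes form a stack
$$
Q^k=S\times I_k,\qquad I_k=[z_0-k\rho,\,z_0-(k-1)\rho),\qquad k=0,1,\dots
$$

\emph{Substep 4.1. The height of the stack.} Choose $y_0\in S$ with $H(y_0)>z_0$. Let $b$ be the dyadic number in $[w(2\rho),2w(2\rho))$; then $b\le2\rho$. By \eqref{osc}, $H>z_0-b^\alpha$ on the dyadic cube of side $b$ containing $y_0$. If $k\rho\ge b^\alpha$, this cube lies in $Y_{(Q^k)^+}$, and the parent of $Q^k$ is dense. Hence every cube of the stack satisfies
\begin{equation}\label{height}
k\rho<b^\alpha\lesssim w(\rho)^\alpha.
\end{equation}

\emph{Substep 4.2. Blocks.} For $k=0,1$ we take the set \eqref{std} as $E_{Q^k}$, so that \eqref{one} holds. We sort the other cubes by their dyadic distance from the top and subdivide each layer along the axis. A slicing of this kind is used for a single peak by Vasil'eva \cite{Vas}.

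Let $Y=Y_{Q^0}$. Then $|Y|\ge w(\rho)^m$, and $F>z_0-\rho+h$ on $Y$. For $k\ge2$ put $\tau_k=h+(k-2)\rho$, so that
\begin{equation}\label{depth}
F(y)-z>\tau_k\qquad\text{on }Y\times I_k.
\end{equation}
By \eqref{mass} and \eqref{height}, $\tau_k\lesssim w(\rho)^\alpha$. For $i\ge0$, the $i$th \emph{layer} consists of the indices $k\ge2$ of the stack with $2^ih\le\tau_k<2^{i+1}h$. For a nonempty layer,
\begin{equation}\label{layer}
(2^ih)^\sigma\lesssim w(\rho)\le\rho.
\end{equation}
Let $v_i$ be the largest dyadic number not exceeding $\min\{\rho,(2^ih)^\sigma\}$. By \eqref{layer}, $v_i\asymp(2^ih)^\sigma$. Let $Y_i$ be the union of the dyadic cubes of side $v_i$ that meet $Y$. Then $Y\subset Y_i\subset S$. By \eqref{hol} and \eqref{depth}, $Y_i\times I_k\subset G$ for all $k$ in the $i$th layer.

Put $\ell_i=2^{i\sigma\gamma}h$. By \eqref{h}, $\ell_i\asymp v_i^\gamma r^{1-\gamma}\le r$. Split the $i$th layer into \emph{blocks} of $\lceil\ell_i/\rho\rceil$ consecutive indices; the last block may be shorter. There are at most $2^ih/\ell_i+2\lesssim2^{i(1-\sigma\gamma)}$ blocks in this layer. By \eqref{layer} and \eqref{lam}, the whole stack has $\lesssim r^{-\Lambda(\xi)}$ blocks. For a block $\mathcal B$ of the $i$th layer put
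$$
I=\bigcup_{k\in\mathcal B}I_k,\qquad E_{Q^k}=Y_i\times I\quad(k\in\mathcal B).
$$

\emph{Substep 4.3. The error on a block.} We need only consider blocks containing a cube that meets $V'$. Such blocks lie in $V^{Cr}$. Since $|Y_i\times I_k|\ge\rho\,w(\rho)^m$, inequality \eqref{jump} gives
\begin{equation}\label{two}
\int_{Q^k\cap V'}|u-u_{Y_i\times I_k}|^p\lesssim r^{sp}\int_{Q^k}g^p.
\end{equation}
If $\mathcal B$ has one element, this is all we need. Otherwise $\rho<\ell_i$, so $v_i\le|I|\le2\ell_i$. For each dyadic cube $S'\subset Y_i$ of side $v_i$, put $f=u_{S'\times I}$ on $S'\times I$. By Lemma \ref{box},
$$
\int_{Y_i\times I}|u-f|^p\lesssim r^{sp}\int_{Y_i\times I}g^p.
$$
The function $f$ does not depend on $z$, so $u_{Y_i\times I}=f_{Y_i\times I_k}$. By \eqref{mass}, $|Q^k\cap G'|\lesssim|Y_i\times I_k|$. Jensen's inequality now gives
$$
\sum_{k\in\mathcal B}|Q^k\cap G'|\,|u_{Y_i\times I_k}-u_{Y_i\times I}|^p\lesssim\int_{Y_i\times I}|u-f|^p.
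$$
Together with \eqref{two}, this shows that
\begin{equation}\label{three}
\sum_{k\in\mathcal B}\int_{Q^k\cap V'}|u-u_{E_{Q^k}}|^p\lesssim r^{sp}\sum_{k\in\mathcal B}\int_{Q^k}g^p.
\end{equation}

\medskip
\textbf{Step 5. Summation.} The cubes of $\mathcal Q$ are disjoint, so \eqref{one} and \eqref{three} imply \eqref{goal}. By Steps 3 and 4, the number of distinct sets $E_Q$ with $Q\in\mathcal Q_\rho$ is
$$
\lesssim r^{-m\xi+\Psi(\xi)}\,r^{-\Lambda(\xi)}=r^{-\Phi(\xi)}\lesssim r^{-D}.
$$
In the last inequality we used \eqref{range} and the Lipschitz continuity of $\Phi$. There are $\lesssim\log(1/r)$ values of $\rho$. Adding the cubes of side $r$, we obtain the bound for the rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wid}]
\emph{The upper estimate.} For large $n$, apply Proposition \ref{main} with $V=\Omega$. Take $r=C_1n^{-1/d}$ if $D<d$, and $r=C_1(n^{-1}\log n)^{1/D}$ if $D\ge d$, where $C_1$ is so large that $\operatorname{rk}P\le n$. This bounds the linear widths, and hence the other two.

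\emph{The lower estimate.} Any domain contains $n+1$ disjoint balls of radius $\asymp n^{-1/d}$. Lemma \ref{disj}, applied to bump functions on these balls, gives $\vartheta_n(\Omega)\gtrsim n^{-s/d}$. It remains to construct the domain in assertion 2.

Let $D\ge d$, and let the maximum in \eqref{D} be attained at $\xi$. Since $\Phi(1)=d-\alpha$, we have $\xi>1$. By concavity, $\Phi$ is nondecreasing on $[1,\xi]$. As $\Lambda$ decreases and $\Psi=0$ on $[0,1]$, it follows that $0\le\Psi'\le m$ a.e.\ on $[0,\xi]$. We shall also use the identity
\begin{equation}\label{fe}
\Psi(\sigma\eta)-\Psi(\eta)=sp(\eta-1)_+.
\end{equation}

\medskip
\textbf{Step 1. The set of tips.} Let $k$ be a large integer, and put $r=2^{-k}$, $L=\lfloor k\xi\rfloor$, $a=2^{-L}\asymp r^\xi$. The integers $\psi(i)=\lfloor k\Psi(i/k)/m\rfloor$, $0\le i\le L$, have increments $0$ or $1$ and vanish for $i\le k$. Let $C_k$ be the set of numbers $\sum_{i=1}^L\varepsilon_i2^{-i}$ with $\varepsilon_i\in\{0,1\}$ and $\varepsilon_i=0$ whenever $\psi(i)>\psi(i-1)$.

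Choose dyadic cubes $T_k\subset[0,1]^m$ of side $\asymp k^{-2}$ such that $\dist(T_k,T_l)\gtrsim k^{-2}$ for $l\ne k$. For instance, one may take small cubes containing the points $(1/k,0,\dots,0)$. Put
$$
K_k=(C_k)^m\cap T_k,\qquad K=\overline{\bigcup_{k\ge k_0}K_k},\qquad\Omega=\Omega_K.
$$
The points of $K_k$ are $a$-separated. Counting the free binary digits, we find that
\begin{equation}\label{card}
\operatorname{card}K_k\asymp k^{-2m}r^{-m\xi+\Psi(\xi)}.
\end{equation}
In the same way, for $1\le\eta\le\eta'\le\xi$, the part of $K_k$ in a cube of side $\lesssim r^\eta$ is covered by
\begin{equation}\label{cover}
\lesssim r^{-m(\eta'-\eta)+\Psi(\eta')-\Psi(\eta)}
\end{equation}
cubes of side $r^{\eta'}$.

\medskip
\textbf{Step 2. Test functions.} Put
$$
w=r^{1+(\xi-1)/\beta}=r^{\xi+sp(\xi-1)/m},\qquad t=w^\alpha,\qquad\ell=w^\gamma r^{1-\gamma}.
$$
Then $w=o(a)$ as $k\to\infty$, and
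\begin{equation}\label{rel}
(w/a)^m\asymp(a/r)^{sp},\qquad t/\ell=r^{-\Lambda(\xi)}\ge1,\qquad r^\xi=w^\beta r^{1-\beta}\le\ell\le t.
\end{equation}
For $y_0\in K_k$ and an integer $j$ with $t\le j\ell<2t$, define on $\Omega$
$$
u(y,z)=\begin{cases}\varphi(-z/\ell-j),&|y-y_0|<a/4,\\0,&\text{otherwise.}\end{cases}
$$
The sets $\{u\ne0\}$ are pairwise disjoint. By \eqref{card} and \eqref{rel}, the number of these functions is
\begin{equation}\label{Nk}
N_k\gtrsim k^{-2m}r^{-\Phi(\xi)}=k^{-2m}r^{-D}.
\end{equation}
A point $(y,z)$ with $-1<z<0$ belongs to $\Omega$ if and only if $\dist(y,K)<|z|^\sigma$. On $\{u\ne0\}$ we have $t\le|z|\le3t$. Hence $|y-y_0|\lesssim w$ there, and $|\{u\ne0\}|\asymp\|u\|_p^p\asymp w^m\ell$.

\medskip
\textbf{Step 3. The density of $\Omega$ near a test function.} Let $u(x)\ne0$. We claim that
\begin{equation}\label{dens}
\theta(x,\rho)\lesssim(\rho/r)^{sp},\qquad a/8\le\rho\le r.
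\end{equation}
It is enough to consider $\rho=r^\eta$ with $1\le\eta\le\xi$. If $(y',z')\in\Omega\cap B(x,\rho)$, then $\dist(y',K)<(3t+\rho)^\sigma\le C\max\{w,\rho^\sigma\}$. The nearest point of $K$ is within distance $\lesssim\rho$ of $y_0$. Since $\rho\le r=o(k^{-2})$, that point belongs to $K_k$. So we must bound the densities of the $Cw$- and $C\rho^\sigma$-neighborhoods of $K_k$ in a cube of side $\asymp\rho$.

The first density is $\lesssim(w/a)^m\lesssim(\rho/r)^{sp}$, by $a$-separation and \eqref{rel}.

If $\sigma\eta\le\xi$, then by \eqref{cover} and \eqref{fe} the second density is
$$
\lesssim r^{\Psi(\sigma\eta)-\Psi(\eta)}=(\rho/r)^{sp}.
$$
If $\sigma\eta>\xi$, then by \eqref{cover} with $\eta'=\xi$ it is $\lesssim r^{\Delta(\eta)}(\rho/r)^{sp}$, where
$$
\Delta(\eta)=\Psi(\xi)-\Psi(\eta)+m(\sigma\eta-\xi)-sp(\eta-1).
$$
The function $\Delta$ is concave, and $\Delta(\alpha\xi)\ge0$ by \eqref{fe}. The inequality $\Delta(\xi)\ge0$ is equivalent to $r^{\sigma\xi}\le w$, which holds by \eqref{rel}. Hence $\Delta\ge0$ on $[\alpha\xi,\xi]$, and \eqref{dens} is proved.

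\medskip
\textbf{Step 4. The energy.} We apply \eqref{test}. For $\rho\le a/8$, the set $\Omega\cap B(x,\rho)$ lies in a cylinder $|y-y_0|\lesssim w$. Hence $\theta(x,\rho)\lesssim\min\{1,w/\rho\}^m$, and $|u(x)-u(x')|\le\rho/\ell$ on this set. Since $a/8\le\ell$ and $\ell^{-s}(w/\ell)^\kappa=r^{-s}$, inequality \eqref{sum} shows that these $\rho$ contribute $\lesssim kr^{-sp}$ to $g(x)^p$.

By \eqref{dens}, the values $a/8\le\rho\le r$ contribute $\lesssim kr^{-sp}$. The values $\rho\ge r$ contribute $\lesssim r^{-sp}$. Thus
\begin{equation}\label{ray}
\E(u;\Omega)\lesssim kr^{-sp}\|u\|_p^p.
\end{equation}
By Lemma \ref{disj}, $\vartheta_n(\Omega)\gtrsim k^{-1/p}2^{-ks}$ for $n<N_k$. Given a large $n$, use \eqref{Nk} to choose $k\asymp\log n$ with $N_k>n$ and $2^{kD}\lesssim n(\log n)^{2m}$. The lower estimate follows.
\end{proof}

\section{The Weyl formula}

\begin{proof}[Proof of Theorem \ref{wl}]
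\emph{The root of $D=d$.} For fixed $\xi\ge1$, the value $\Phi(\xi)$ strictly decreases in $\alpha$, and so does $\xi_*$. Hence $D$ is a continuous, strictly decreasing function of $\alpha\in(\gamma,1)$. As $\alpha\to1$, we have $D\le m\xi_*+1-\alpha\to d-1$.

As $\alpha\to\gamma$, we have $\xi_*\to\infty$. The inequality $\gamma\le\beta$ means that $m\ge sp\sum_{j\ge1}\gamma^j$. So for each fixed $\xi\ge1$,
$$
\liminf_{\alpha\to\gamma}D\ge m\xi-sp\sum_{j\ge1}(\gamma^j\xi-1)_+\ge sp\sum_{j\ge1}\min\{\gamma^j\xi,1\}.
$$
The right-hand side is unbounded in $\xi$, so $D\to\infty$. Thus $\alpha_W$ exists and is unique.

\medskip
\emph{Assertion 1.} Here $D<d$. Since $\E(u;\Omega)\le\E(u;\R^d)$, we have $N(\mu)\ge N_0(\mu)$, and Theorem \ref{bg} gives the lower bound in \eqref{weyl}.

For the upper bound fix $\varepsilon,\delta\in(0,1)$ and let $V=\Omega\cap(\partial\Omega)^\delta$. Choose $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega\setminus V$. The function $\chi$ is Lipschitz, and its support is at a positive distance from $\partial\Omega$. Therefore
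\begin{equation}\label{cut}
\E(\chi u;\R^d)^{1/2}\le\E(u;\Omega)^{1/2}+C_\chi\|u\|_2.
\end{equation}
For large $\mu$, let $P$ be the operator from Proposition \ref{main}, with $r$ defined by $C^2r^{2s}\mu=\varepsilon c_{d,s}$. Let $X$ be the intersection of $\ker P$ with the spectral subspace for $[0,\mu]$. Then $\dim X\ge N(\mu)-\operatorname{rk}P$.

For $u\in X$ we have $\|u\|^2_{L_2(V)}\le\varepsilon\|u\|_2^2$, so $\|\chi u\|_2^2\ge(1-\varepsilon)\|u\|_2^2$. Hence the map $u\mapsto\chi u$ is injective on $X$. By \eqref{cut} and the variational principle,
$$
N(\mu)\le N_0\Big(\frac{(\sqrt\mu+C_\chi')^2}{1-\varepsilon}\Big)+\operatorname{rk}P.
$$
Since $r^{-D}\log(1/r)=o(r^{-d})$, we get
$$
\limsup_{\mu\to\infty}N(\mu)\mu^{-\frac d{2s}}\le(1-\varepsilon)^{-\frac d{2s}}(2\pi)^{-d}\omega_d|\Omega|+C_\varepsilon|(\partial\Omega)^{2\delta}|,
$$
where $C_\varepsilon$ does not depend on $\delta$. As $|\partial\Omega|=0$, it remains to let $\delta\to0$ and then $\varepsilon\to0$.

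\medskip
\emph{Assertion 2.} The classes $C^{0,\alpha}$ grow as $\alpha$ decreases, so we may assume that $\gamma<\alpha<\alpha_W$. Then $D>d$. Take the domain from the proof of Theorem \ref{wid}. Its spectrum is discrete by Theorem \ref{emb}. By \eqref{Nk}, \eqref{ray} and Lemma \ref{disj},
$$
N(Ck\,2^{2sk})\gtrsim k^{-2m}2^{kD}
$$
for all large $k$. Since $N$ is nondecreasing, $N(\mu)\mu^{-\frac d{2s}}\to\infty$.

\medskip
\emph{Assertion 3.} Let $d=2$, $s=\frac12$ and $\alpha^2+\alpha=1$. Then $\beta=\gamma=\frac12$ and $\xi_*=\frac{\alpha}{2\alpha-1}=\sigma^2$. On $[1,\xi_*]$ the slopes of $\Phi$ are $2-2\alpha$ and $2-3\alpha$, and both are positive. Hence $D=\Phi(\sigma^2)=\sigma^2-(\sigma-1)=2$.

Finally, let $\alpha$ be the right-hand side of \eqref{expl}, and suppose that $\alpha\le m/d$. For $d=2$ this means $s\ge1/\sqrt2$, so $\gamma=1-s$ in every dimension. Formula \eqref{expl} is equivalent to $m\beta(1-\alpha)=\alpha-\gamma$. Hence $\alpha>\gamma$ and $\xi_*=d/m\le\sigma$. So $\Psi$ vanishes on $[1,\xi_*]$, and $\Phi$ is linear there, with $\Phi(1)=d-\alpha$ and $\Phi(\xi_*)=d$. Therefore $D=d$.
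\end{proof}

\end{document}
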